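# A short proof of non-uniqueness of Leray solutions to the hypodissipative Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, De Lellis and De Rosa proved that Leray solutions of the periodic Navier–Stokes equations with dissipation $(-\Delta)^\alpha$, $\alpha<1/5$, are not unique. We give a short, self-contained proof of their theorem, and of their result on prescribed energy for $\alpha<1/2$. The main device is one linear damped transport equation for the Reynolds stress. It replaces the inductive estimates on material derivatives in the original proof, and the gluing of exact solutions in De Rosa's later proof. The only non-elementary tool is the classical Schauder estimate.

## 1. Introduction

On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ consider
$$\partial_t v+\operatorname{div}(v\otimes v)+\nabla p+\nu Lv=0,\qquad \operatorname{div}v=0,\qquad L=(-\Delta)^\alpha. \tag{1}$$
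Write $\langle f\rangle$ for the spatial mean and $\mathcal D(v)=\langle|(-\Delta)^{\alpha/2}v|^2\rangle$. For $\nu=1$, a *Leray solution* is a weak solution in $L^\infty(\mathbb R^+;L^2)\cap L^2(\mathbb R^+;H^\alpha)$, weakly continuous in $L^2$, such that
$$\tfrac12\langle|v(t)|^2\rangle+\int_s^t\mathcal D(v)\,dt'\le\tfrac12\langle|v(s)|^2\rangle \tag{2}$$
for $s=0$ and almost every $s>0$, and for all $t\ge s$.

In both theorems below, $\nu=1$ and $d\in\{2,3\}$.

**Theorem 1.** *Let $0<\alpha<\beta<1/5$. There are a divergence-free $\bar v\in C^\beta(\mathbb T^d)$, a time $T>0$, and a continuum of Leray solutions with datum $\bar v$ that are pairwise distinct on $[0,T]$. They belong to $C^\beta(\mathbb T^d\times[0,T])$ and satisfy (2) strictly for all $0\le s<t\le T$.*

**Theorem 2.** *Let $0<\alpha<1/2$ and*
$$0<\beta<\beta_*:=\min\Big\{\frac15,\ \frac{1-2\alpha}{3-2\alpha}\Big\}.$$
*For every smooth $E:[0,1]\to[\frac12,1]$ there is a weak solution of (1) on $\mathbb T^d\times[0,1]$ with $v\in C^\beta$, $p\in C^{2\beta}$ and $\int|v(x,t)|^2dx=E(t)$ for all $t$.*

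For $d=3$, Theorem 1 contains the main results (Theorems 1.2 and 1.3) of Colombo, De Lellis and De Rosa [CDD], and Theorem 2 is their Theorem 2.1.

### Previous work

The proof in [CDD] uses the convex integration method of De Lellis and Székelyhidi [DS], in the form given in [BDIS]. It propagates eight estimates, including bounds on the pressure and on the material derivative of the stress. It imports the perturbation estimates and six of its seven stress estimates from [BDIS]. These require second material derivatives, stationary phase to high order, and a commutator lemma for the inverse divergence. The energy inequality requires a special starting triple, with its dependence on the energy profile tracked explicitly.

De Rosa [DR] extended the three-dimensional result to $\alpha<1/3$. To my knowledge this is the best known range for Hölder solutions. He follows the proofs of Onsager's conjecture [I2, BDSV]. His induction has fewer hypotheses, but each step needs local well-posedness for (1), stability estimates for nonlocal advection–diffusion, gluing, and Mikado flows.

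For the two-dimensional Euler equations, Hölder exponents up to $1/5$ were reached by Novack [N], and up to $1/3$ by Giri and Radu [GR]; see [DLY] for prescribed energy. For $\alpha=1$ on $\mathbb R^3$, non-uniqueness of Leray solutions was proved with a force in [ABC]. The recent preprints [HWY, HQSZ] treat the unforced case, with unbounded data and by different methods.

### What is new

The contribution is the proof. It does not reach De Rosa's additional range $1/5\le\alpha<1/3$. It rests on two simplifications.

1. **Relaxation of the stress.** Let $S$ be the stress to be cancelled and $D_t$ the material derivative. We solve
$$\tau D_tM+M=S .$$
The bound on $D_tM$ is read off from the equation. The difference $S-M$ need not be small, but it is a material derivative, so a small explicit change of velocity cancels it. Hence the induction needs only the supremum norm of the stress, and no nonlinear equation is solved in the iteration.

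2. **Explicit errors.** We work in two dimensions, perturb the stream function, and allow non-symmetric stresses. Every linear error is then visibly a divergence. The oscillating quadratic terms are, to leading order, a pressure plus a divergence-free Airy stress. No inverse divergence of an oscillating term has to be estimated, so no stationary phase or singular-integral commutator lemma appears.

The iteration propagates three inequalities, uses four spatial derivatives, and starts from zero.

I have not seen the relaxation step elsewhere. It is related to Isett's averaging along the flow [I1], to the temporal correctors of [BV, CL], and to the Newton step of [GR]. The following ideas are borrowed, and are proved below where they are used:

- planar waves of equal frequency [CDS], with directions as in [BSV];
- transported phases with time cutoffs [I1, BDIS];
- the mollification estimate of [CET];
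- the form of the induction and the argument for time regularity [BDSV];
- decreasing energy profiles with a common initial value [CDD].

## 2. Notation and tools

We work on $\mathbb T^2$ with $0<\alpha<1/2$. The norm $\|f\|$ is the supremum in space and time, and $\nabla$ is spatial. We put $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}Y)_i=\partial_jY_{ij}$. Let $J$ be the rotation by a right angle, $k^\perp=Jk$, and $\nabla^\perp f=J\nabla f=\operatorname{div}(fJ)$. We write $F\equiv G$ if $F-G$ is the gradient of a periodic function.

Let $\operatorname{div}u=0$ and $D_t=\partial_t+u\cdot\nabla$. For a matrix field $Y$ and a scalar $f$, direct differentiation gives
$$D_t\operatorname{div}Y=\operatorname{div}\big(D_tY-Y(\nabla u)^T\big), \tag{3}$$
$$(\nabla^\perp f\cdot\nabla)u=\operatorname{div}\big(f\,(\nabla u)J\big), \tag{4}$$
$$\operatorname{div}(\nabla^\perp\nabla^\perp f)=0 . \tag{5}$$
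Here $\nabla^\perp\nabla^\perp f=J(\nabla^2f)J^T$ is the Airy stress of $f$.

We use the **Schauder estimate**: for $0<\gamma<1$, the operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $C^\gamma(\mathbb T^2)$.

Finally,
$$Lf(x)=c_\alpha\int_{\mathbb R^2}\frac{f(x)-f(x+y)}{|y|^{2+2\alpha}}\,dy,\qquad \mathcal D(f)=\frac{c_\alpha}2\int_{\mathbb R^2}\frac{\langle|f(\cdot+y)-f|^2\rangle}{|y|^{2+2\alpha}}\,dy,$$
as one checks on Fourier modes. Splitting the first integral at $|y|=\|f\|/\|\nabla f\|$ and the second at $|y|=1$ gives
$$\|Lf\|\lesssim\|f\|^{1-2\alpha}\|\nabla f\|^{2\alpha},\qquad \mathcal D(f)\lesssim\|f\|_{C^\sigma}^2\quad(\alpha<\sigma<1). \tag{6}$$

## 3. The inductive step

Fix $m$ and $b$ with
$$m>2,\qquad m(1-2\alpha)\ge1,\qquad 1<b<3/2 .$$
Choose $\theta$ with $b-1<\theta<\min\{\frac12,\frac m2(b-1)\}$. For small enough $\eta>0$ we then have
$$m+2\theta<mb,\qquad b(1+2\eta)<1+\theta,\qquad \eta<\theta. \tag{7}$$

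Let $T>0$ and $0\le\nu\le1$, and let $e:[0,T]\to(0,1]$ be smooth with $|e'|\le1$. Put
$$\mathcal N(v)=\partial_tv+\operatorname{div}(v\otimes v)+\nu Lv .$$

A *$\delta$-approximation* is a smooth pair $(v,R)$ on $\mathbb T^2\times[0,T]$ such that $v$ is divergence-free with mean zero, $\mathcal N(v)\equiv\operatorname{div}R$, and
$$\|\nabla v\|\le\delta^{-m},\qquad \|R\|\le\delta^{1+2\eta},\qquad \delta\le e-\langle|v|^2\rangle\le3\delta . \tag{8}$$
The matrix field $R$ need not be symmetric.

**Proposition 3.** *There are $C$ and $\delta_*\in(0,\frac13)$, depending only on $\alpha,m,b,\theta,\eta$, with the following property. If $0<\delta\le\delta_*$ and $(v,R)$ is a $\delta$-approximation, then there is a $\delta^b$-approximation $(\tilde v,\tilde R)$ with $\|\tilde v-v\|\le C\delta^{1/2}$. Moreover, $\tilde v(\cdot,0)$ is determined by $\delta$, $v(\cdot,0)$ and $e(0)$.*

The rest of this section proves the proposition. Implicit constants depend only on the five exponents, $O(A)$ denotes a smooth quantity of supremum norm $\lesssim A$, and $\delta$ is taken sufficiently small. Set
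$$\mu=\delta^{-m},\quad \varepsilon=\delta^\theta,\quad \kappa=\delta^\eta,\qquad \ell=\frac{\kappa\delta^{1/2}}{\mu},\quad \tau=\frac\varepsilon\mu,\quad \lambda=\Big\lceil\frac{\mu}{\varepsilon^2\delta^{1/2}}\Big\rceil .$$
These definitions give
$$\tau\mu=\varepsilon,\qquad \frac{\tau\kappa\delta}{\ell}=\varepsilon\delta^{1/2},\qquad \frac{\delta^{1/2}}\lambda\le\varepsilon\tau\delta,\qquad \frac1{\lambda\ell}\le\varepsilon,\qquad \mu^{2\alpha-1}\le\delta . \tag{9}$$
Every new error will be $O(\varepsilon\delta)$, and the new gradient will be $O(\mu/\varepsilon^2)$. The factor $\kappa$ keeps the stress small compared with the energy gap, even after two uses of the Schauder estimate.

We measure derivatives at scale $\ell$:
$$\|f\|_n=\max_{0\le r\le n}\ell^r\|\nabla^rf\|,\qquad [f]=\max_{1\le r\le3}\ell^r\|\nabla^rf\| .$$
Define $\gamma\in(0,1)$ by $\ell^\gamma=\kappa^{1/2}$. It depends only on $m$ and $\eta$. Since $\|f(t)\|_{C^\gamma}\lesssim\ell^{-\gamma}\|f\|_1$, the Schauder estimate gives
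$$\|\partial_i\partial_j\Delta^{-1}f\|_n\lesssim\kappa^{-1/2}\|f\|_{n+1}\qquad(n\le3). \tag{10}$$

### Step 1. Mollification

Let $g_\ell\ge0$ be a standard spatial mollifier supported in $\{|x|\le\ell\}$, and put $u=v*g_\ell$. Then
$$\|u-v\|\le\mu\ell\le\delta^{1/2},\qquad \|\nabla u\|\le\mu,\qquad [u]\lesssim\mu\ell .$$
We have $\mathcal N(u)\equiv\operatorname{div}(R*g_\ell-Q)$, where
$$Q=(v\otimes v)*g_\ell-u\otimes u=\frac12\iint g_\ell(x-y)\,g_\ell(x-y')\,\big(v(y)-v(y')\big)^{\otimes2}\,dy\,dy' .$$
Derivatives in $x$ fall only on the kernels, so $\|Q\|_4\lesssim(\mu\ell)^2=\kappa^2\delta$. Also $\|R*g_\ell\|_4\lesssim\kappa^2\delta$. Put
$$U=\Delta^{-1}\operatorname{div}(R*g_\ell-Q),\qquad S=\nabla U+(\nabla U)^T-(\operatorname{div}U)I .$$
Then $S$ is symmetric and trace-free, and $\operatorname{div}S=\Delta U$. With (10) we obtain
$$\mathcal N(u)\equiv\operatorname{div}S,\qquad \|S\|_3\lesssim\kappa^{3/2}\delta . \tag{11}$$

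The energy to be added is
$$2\rho(t):=e(t)-\langle|u|^2\rangle-2\delta^b .$$
We claim that
$$\delta/4\le\rho\le2\delta,\qquad |\rho'|\lesssim\delta/\tau . \tag{12}$$
The first bound follows from (8), because $0\le\langle|v|^2\rangle-\langle|u|^2\rangle=\langle\operatorname{tr}Q\rangle\lesssim\kappa^2\delta$. In particular $\langle|u|^2\rangle\le1$. For the second, test (11) with $u$:
$$\tfrac12\tfrac{d}{dt}\langle|u|^2\rangle=-\langle S:\nabla u\rangle-\nu\mathcal D(u).$$
Hölder's inequality on the Fourier side and (9) give
$$\mathcal D(u)\le\langle|u|^2\rangle^{1-\alpha}\langle|\nabla u|^2\rangle^\alpha\le\mu^{2\alpha}\le\delta\mu .$$
Since $|e'|\le1\le\delta\mu$, we get $|\rho'|\lesssim\delta\mu\le\delta/\tau$.

From now on $D_t=\partial_t+u\cdot\nabla$.

**Lemma 4.** *Let $H$ be smooth, and let $D_tF+cF=H$ on $\mathbb T^2\times[t_0,t_1]$ with $F(\cdot,t_0)=0$. Suppose that either $c=1/\tau$, or $c=0$ and $t_1-t_0\le2\tau$. Then*
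$$\|F\|\le2\tau\|H\|,\qquad [F]\lesssim\tau[H].$$

*Proof.* Along a trajectory $X$ of $u$,
$$F(X(t),t)=\int_{t_0}^t\exp(-c(t-s))\,H(X(s),s)\,ds .$$
This gives the first bound. For $1\le n\le3$, differentiating the equation gives
$$\ell^n|(D_t+c)\nabla^nF|\lesssim\ell^n|\nabla^nH|+\ell^n\sum_{r=1}^n|\nabla^{n+1-r}u|\,|\nabla^rF|\lesssim[H]+\mu[F].$$
Applying the first bound to $\nabla^nF$ yields $[F]\lesssim\tau[H]+\varepsilon[F]$. The last term is absorbed because $\varepsilon$ is small. ∎

### Step 2. Relaxation

Let $M$ solve
$$\tau D_tM+M=S\quad\text{on }[0,T],\qquad M(\cdot,0)=0 .$$
The equation acts entry by entry, so $M$ is symmetric and trace-free. Lemma 4 and the equation itself give
$$\|M\|_3\lesssim\kappa^{3/2}\delta,\qquad \|D_tM\|\lesssim\delta/\tau . \tag{13}$$

Take the Helmholtz decomposition $-\tau\operatorname{div}M=\nabla^\perp\zeta+\nabla h$, that is,
$$\zeta=-\tau\Delta^{-1}\nabla^\perp\!\cdot\operatorname{div}M,\qquad h=-\tau\Delta^{-1}\operatorname{div}\operatorname{div}M .$$
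By (10), $\|\zeta\|_2+\|h\|_2\lesssim\tau\kappa\delta$. Hence, by (9),
$$\|\zeta\|+\|h\|\lesssim\tau\delta,\qquad \|\nabla\zeta\|\lesssim\varepsilon\delta^{1/2},\qquad \|\nabla^2\zeta\|\lesssim\lambda\delta^{1/2}. \tag{14}$$
Now apply (3) to $\nabla^\perp\zeta=-\operatorname{div}(\tau M+hI)$:
$$D_t\nabla^\perp\zeta=\operatorname{div}\big(M-S+(\tau M+hI)(\nabla u)^T\big)-\nabla D_th .$$
The product inside the divergence is $O(\tau\delta\mu)=O(\varepsilon\delta)$. Adding (11), we find
$$\mathcal N(u)+D_t\nabla^\perp\zeta\equiv\operatorname{div}\big(M+O(\varepsilon\delta)\big). \tag{15}$$
Thus the small velocity $\nabla^\perp\zeta$ replaces $S$ by a stress whose material derivative is under control.

### Step 3. The waves

Let
$$K_0=\{\pm(5,0),\pm(3,4),\pm(3,-4)\},\qquad K_1=JK_0,\qquad K_j=K_{j\bmod2}.$$
The sets $K_0$ and $K_1$ are disjoint, consist of vectors of length $5$, and are exchanged by $J$. The three matrices $k\otimes k$ with $k\in K_0$ form a basis of the symmetric $2\times2$ matrices, and
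$$32\,I=\tfrac{14}{25}(5,0)^{\otimes2}+(3,4)^{\otimes2}+(3,-4)^{\otimes2}.$$
The rotated statements hold for $K_1$. So there are linear functionals $\Gamma_k=\Gamma_{-k}$, with $\Gamma_k(I)>0$, such that every symmetric $A$ satisfies
$$A=\sum_{k\in K_j}\Gamma_k(A)\,k^\perp\otimes k^\perp\qquad(j=0,1). \tag{16}$$
By (12) and (13), $\Gamma_k(\rho I-M)$ is positive and comparable to $\delta$. Therefore $a_k:=\Gamma_k(\rho I-M)^{1/2}$ is smooth, and the chain rule gives
$$\|a_k\|_2\lesssim\delta^{1/2},\qquad \|D_ta_k\|\lesssim\delta^{1/2}/\tau . \tag{17}$$

Fix a nonnegative $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(t-j)^2=1$, and put $\chi_j(t)=\chi(t/\tau-j)$. Only the indices $j\ge0$ with $(j-1)\tau<T$ matter on $[0,T]$. For these, let $\Phi_j$ solve
$$D_t\Phi_j=0\quad\text{for }t\in[(j-1)\tau,(j+1)\tau]\cap[0,T],$$
with $\Phi_j=x$ at the left endpoint. The function $\Phi_j-x$ is periodic and $D_t(\Phi_j-x)=-u$. Lemma 4 gives $[\Phi_j-x]\lesssim\varepsilon\ell$, so
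$$\|\nabla\Phi_j-I\|\lesssim\varepsilon,\qquad \|\nabla^2\Phi_j\|\lesssim1/\ell . \tag{18}$$

Define the new velocity by
$$\psi=\frac1\lambda\sum_j\sum_{k\in K_j}\chi_j\,a_k\,e^{i\lambda k\cdot\Phi_j},\qquad \Psi=\zeta+\psi,\qquad w=\nabla^\perp\Psi,\qquad \tilde v=u+w .$$
The function $\psi$ is real, smooth and periodic, and at most twelve of its terms are nonzero at any time. The field $\tilde v$ is divergence-free with mean zero. Since $D_t$ annihilates the exponentials, (17) and (9) give
$$\|\psi\|\lesssim\varepsilon\tau\delta,\qquad \|D_t\psi\|\lesssim\varepsilon\delta . \tag{19}$$

For spatial derivatives we use one rule. Suppose that $\xi$ is a constant vector with $|\xi|\le10$, and that $\phi$ is real with $\|\nabla\phi-\xi\|\lesssim\varepsilon$ and $\|\nabla^2\phi\|\lesssim1/\ell$. Since $1/(\lambda\ell)\le\varepsilon$, the product rule gives
$$\lambda^{-r}\nabla^r\big(Be^{i\lambda\phi}\big)=(i\xi)^{\otimes r}Be^{i\lambda\phi}+O(\varepsilon\|B\|_2),\qquad r=1,2 . \tag{20}$$
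By (18), this applies to each term of $\psi$. Together with (14) and (19), it gives
$$w=\sum_j\sum_{k\in K_j}i\chi_ja_k\,k^\perp e^{i\lambda k\cdot\Phi_j}+O(\varepsilon\delta^{1/2}), \tag{21}$$
$$\|\Psi\|\lesssim\tau\delta,\qquad \|w\|\lesssim\delta^{1/2},\qquad \|\nabla w\|\lesssim\lambda\delta^{1/2}\lesssim\mu/\varepsilon^2 . \tag{22}$$

### Step 4. The quadratic term

We show that
$$\operatorname{div}(w\otimes w)\equiv\operatorname{div}\big(-M+O(\varepsilon\delta)\big),\qquad \langle|w|^2\rangle=2\rho+O(\varepsilon\delta). \tag{23}$$
Write $x\odot y=\frac12(x\otimes y+y\otimes x)$. By (21),
$$w\otimes w=-\sum_{j,k,j',k'}Be^{i\lambda\phi}\;k^\perp\odot k'^\perp+O(\varepsilon\delta),$$
where in each term
$$B=\chi_j\chi_{j'}a_ka_{k'},\qquad \|B\|_2\lesssim\delta,\qquad \phi=k\cdot\Phi_j+k'\cdot\Phi_{j'} .$$
Only terms with $|j-j'|\le1$ occur. Put $\xi=k+k'$.

*Terms with $\xi=0$.* Since $K_0$ and $K_1$ are disjoint and symmetric, $j$ and $j'$ have the same parity. Hence $j=j'$ and $\phi=0$. By (16), these terms contribute
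$$\sum_j\chi_j^2\sum_{k\in K_j}a_k^2\,k^\perp\otimes k^\perp=\rho I-M .$$
This matrix has divergence $-\operatorname{div}M$ and trace $2\rho$.

*Terms with $\xi\ne0$.* Put $z=k-k'$. Since $|k|=|k'|=5$, we have $z\perp\xi$ and $|z|^2+|\xi|^2=100$. In the plane this implies $z^\perp\otimes z^\perp=|z|^2(I-\xi^\perp\otimes\xi^\perp/|\xi|^2)$. Therefore
$$k^\perp\odot k'^\perp=\tfrac14\big(\xi^\perp\otimes\xi^\perp-z^\perp\otimes z^\perp\big)=\frac{25}{|\xi|^2}\,\xi^\perp\otimes\xi^\perp-\frac{|z|^2}4I .$$
The multiple of $I$ contributes only a gradient to the divergence. For the other part, $|\xi|\ge1$ and (20) gives
$$Be^{i\lambda\phi}\,\xi^\perp\otimes\xi^\perp=-\lambda^{-2}\nabla^\perp\nabla^\perp\big(Be^{i\lambda\phi}\big)+O(\varepsilon\delta). \tag{24}$$
The first term on the right is divergence-free by (5). Summing and taking real parts proves the first claim in (23).

Taking the trace and the mean in (24) gives $\langle Be^{i\lambda\phi}\rangle=O(\varepsilon\delta)$. This proves the second claim.

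### Step 5. Closing the induction

Expand
$$\mathcal N(\tilde v)=\big\{\mathcal N(u)+D_t\nabla^\perp\zeta+\operatorname{div}(w\otimes w)\big\}+D_t\nabla^\perp\psi+(w\cdot\nabla)u+\nu Lw .$$
By (15) and (23), the expression in braces is $\equiv\operatorname{div}O(\varepsilon\delta)$. By (3) and (4), the other three terms add up to
$$\operatorname{div}\Big((D_t\psi)J-\psi J(\nabla u)^T+\Psi(\nabla u)J+\nu(L\Psi)J\Big).$$
The first three matrices are $O(\varepsilon\delta)$ by (19), (22) and $\tau\mu=\varepsilon$. For the last, note that $\tau^{1-2\alpha}\le\mu^{2\alpha-1}\le\delta$ and $\theta<\frac12<1-\alpha$. So (6) and (22) give
$$\|L\Psi\|\lesssim(\tau\delta)^{1-2\alpha}\delta^{\alpha}=\tau^{1-2\alpha}\delta^{1-\alpha}\le\varepsilon\delta .$$
Hence $\mathcal N(\tilde v)\equiv\operatorname{div}\tilde R$ with $\tilde R=O(\varepsilon\delta)$.

Integration by parts gives $|\langle u\cdot w\rangle|\lesssim\|\nabla u\|\,\|\Psi\|\lesssim\varepsilon\delta$. Using (22), (23) and the definition of $\rho$, we conclude that
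$$\|\nabla\tilde v\|\lesssim\delta^{-m-2\theta},\qquad \|\tilde R\|\lesssim\delta^{1+\theta},\qquad e-\langle|\tilde v|^2\rangle=2\delta^b+O(\delta^{1+\theta}).$$
The inequalities in (7) are strict. So for small $\delta$ these bounds imply (8) with $\delta^b$ in place of $\delta$. Also $\|\tilde v-v\|\le\|u-v\|+\|w\|\lesssim\delta^{1/2}$.

At $t=0$ we have $M=0$, $\zeta=0$, $\Phi_0=x$ and $\chi_0=1$, and all other $\chi_j$ vanish. Thus
$$\tilde v(x,0)=(v(\cdot,0)*g_\ell)(x)+\sum_{k\in K_0}i\sqrt{\rho(0)\Gamma_k(I)}\;k^\perp e^{i\lambda k\cdot x}.$$
This depends only on $\delta$, $v(\cdot,0)$ and $e(0)$. Proposition 3 is proved. ∎

## 4. Proofs of the theorems

If $(v,p)$ solves (1) on $\mathbb T^2$, then $(v(x_1,x_2,t),0)$ solves (1) on $\mathbb T^3$ with the same pressure. The regularity and the quantities in (2) are unchanged. It therefore suffices to construct planar solutions.

### The iteration

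Let $\beta<\sigma<\beta_*$. Take $m$ slightly above $\max\{2,1/(1-2\alpha)\}$ and $b$ slightly above $1$, so that
$$\omega:=\tfrac12(1-\sigma)-mb\sigma>0 .$$
This is possible because the condition reads $\sigma<1/(1+2mb)$, and the right side can be made arbitrarily close to $\beta_*$.

Let $\delta_0\le\delta_*$, and let $e$ be smooth on $[0,T]$ with
$$\delta_0\le e\le3\delta_0,\qquad |e'|\le1 . \tag{25}$$
Then $(v_0,R_0)=(0,0)$ is a $\delta_0$-approximation. Proposition 3 produces $\delta_q$-approximations $(v_q,R_q)$, where $\delta_q=\delta_0^{\,b^q}$, with
$$\|v_{q+1}-v_q\|\lesssim\delta_q^{1/2},\qquad \|\nabla(v_{q+1}-v_q)\|\le2\delta_q^{-mb}.$$
So $v_q$ converges uniformly to a continuous field $v$, and interpolation gives
$$\sup_t\|v(t)\|_{C^\sigma}\lesssim\sum_{q\ge0}\delta_q^{\,\omega}. \tag{26}$$
The right side tends to $0$ as $\delta_0\to0$, and the constant does not depend on $e$, $T$ or $\nu$.

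Since $R_q\to0$ uniformly, $v$ is a weak solution of (1), with $p=-\Delta^{-1}\operatorname{div}\operatorname{div}(v\otimes v)$. By (8), $\langle|v(t)|^2\rangle=e(t)$ for all $t$. By induction, $v(\cdot,0)$ depends only on $\delta_0$ and $e(0)$.

To obtain regularity in time, note that $p$ is bounded in $C^\sigma_x$ by the Schauder estimate. For $0<r\le1$ we have $\|v-v*g_r\|\lesssim r^\sigma$. The mollified equation and (6) give
$$\|\partial_t(v*g_r)\|\le\|\operatorname{div}(v\otimes v+pI)*g_r\|+\|L(v*g_r)\|\lesssim r^{\sigma-1}. \tag{27}$$
Hence $|v(x,t)-v(x,s)|\lesssim r^\sigma+|t-s|r^{\sigma-1}$. Taking $r=|t-s|$ when $|t-s|\le1$ shows that $v\in C^\sigma(\mathbb T^2\times[0,T])$.

### Proof of Theorem 1

Here $\beta_*=1/5$ and $\alpha<\sigma$. Take $\nu=1$, $T=\delta_0$, and
$$e_c(t)=3\delta_0-ct,\qquad c\in[\tfrac12,1].$$
These profiles satisfy (25) and agree at $t=0$. The corresponding solutions $v^c$ therefore have the same datum $\bar v$. They are pairwise distinct because their energies differ.

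By (6) and (26), we can fix $\delta_0$ so small that $\mathcal D(v^c(t))\le\frac18$ for all $c$ and $t$. Then, for $0\le s<t\le T$,
$$\int_s^t\mathcal D(v^c)\,dt'\le\frac{t-s}8<\frac c2(t-s)=\tfrac12\langle|v^c(s)|^2\rangle-\tfrac12\langle|v^c(t)|^2\rangle .$$
This is (2), with strict inequality.

Continue $v^c$ beyond $T$ by a Leray solution with datum $v^c(\cdot,T)$, as constructed in the appendix. The result is a global weak solution. For $s\le T\le t$, inequality (2) follows by adding the inequalities on $[s,T]$ and $[T,t]$. So each $v^c$ is a Leray solution. ∎

### Proof of Theorem 2

Put
$$\nu=\big(2(2\pi)^d\delta_0\big)^{1/2},\qquad T=1/\nu,\qquad e(t)=2\delta_0E(\nu t).$$
For small $\delta_0$ we have $\nu\le1$ and (25) holds, so the iteration gives a solution $(v,p)$ with viscosity $\nu$. The pair
$$\big(\nu^{-1}v(x,t/\nu),\ \nu^{-2}p(x,t/\nu)\big)$$
solves (1) on $[0,1]$ with viscosity $1$. Its velocity lies in $C^\beta$ and has squared $L^2(\mathbb T^d)$ norm $E(t)$.

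It remains to show that $p\in C^{2\beta}$ in space and time. This doubling of regularity is known for the Euler equations [I3], and (4) gives a quick proof here.

Take a Littlewood–Paley decomposition $v=\sum_{j\ge0}\nabla^\perp f_j$, where $f_j$ has spatial frequencies comparable to $2^j$. Put $V_j=\sum_{l<j}\nabla^\perp f_l$. The expression $\operatorname{div}\operatorname{div}(X\otimes Y)$ is symmetric in $X$ and $Y$. Telescoping $V_j\otimes V_j$ and using (4), we therefore get
$$p=\sum_{j\ge0}p_j,\qquad p_j=-\Delta^{-1}\operatorname{div}\operatorname{div}G_j,\qquad G_j=f_j\,\big(\nabla(V_j+V_{j+1})\big)J .$$
Estimate (27) holds equally with the Littlewood–Paley kernel at scale $2^{-j}$ in place of $g_r$. With (26) and Bernstein's inequalities, it gives, for $n\ge0$ and $s\in\{0,1\}$,
$$\|\nabla^n\partial_t^sf_j\|\lesssim2^{j(n+s-1-\sigma)},\qquad \|\nabla^{n+1}\partial_t^sV_j\|\lesssim2^{j(n+s+1-\sigma)} .$$
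Hence $\|\nabla^n\partial_t^sG_j\|\lesssim2^{j(n+s-2\sigma)}$. The Schauder estimate with exponent $\sigma-\beta$ now yields
$$\|p_j\|+2^{-j}\|\nabla_{x,t}\,p_j\|\lesssim2^{-j(\sigma+\beta)}.$$
By interpolation, $\|p_j\|_{C^{2\beta}_{x,t}}\lesssim2^{-j(\sigma-\beta)}$, which is summable. ∎

## Appendix. Existence of Leray solutions

We recall the classical argument of Leray and Hopf. Let $\bar v\in L^2$ be divergence-free with mean zero. Let $P_N$ be the orthogonal projection onto divergence-free fields with frequencies $0<|k|\le N$. The solution of the ordinary differential equation
$$\partial_tv_N+P_N\operatorname{div}(v_N\otimes v_N)+Lv_N=0,\qquad v_N(0)=P_N\bar v,$$
satisfies (2) with equality, so it is global.

Each Fourier coefficient of $v_N$ is bounded and Lipschitz in time, uniformly in $N$. Along a subsequence, every coefficient converges locally uniformly in time. Thus $v_N(t)\rightharpoonup v(t)$ in $L^2$ for every $t$, and $v$ is weakly continuous.

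By (2), the modes $|k|>n$ contribute at most $n^{-2\alpha}\langle|\bar v|^2\rangle$ to $\int_0^\infty\langle|v_N|^2\rangle\,dt$. Hence $v_N\to v$ strongly in $L^2_{\rm loc}([0,\infty);L^2)$, and $v$ is a weak solution with datum $\bar v$.

Along a further subsequence, $v_N(s)\to v(s)$ strongly for almost every $s$, and also for $s=0$. For these $s$ and all $t\ge s$, lower semicontinuity gives (2). Since $v$ has mean zero, (2) also gives $v\in L^\infty(\mathbb R^+;L^2)\cap L^2(\mathbb R^+;H^\alpha)$. ∎
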